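\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Quartic hypersurfaces with many nodes]{Quartic hypersurfaces with many nodes, in every dimension from five on}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Goryunov's symmetric quartics in $\P^n$ do not have the maximal possible number of nodes for any $n\ge 6$. For instance, we construct quartics with $340$ nodes in $\P^6$, with $952$ nodes in $\P^7$ and with $2718$ nodes in $\P^8$. Their nodes are counted by the vanishing principal minors of a symmetric matrix.
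\end{abstract}

\maketitle

\section{Introduction}\label{sIntroduction}

The ground field is $\C$, and $N=n+1$ is always the number of homogeneous coordinates on $\P^n$.

\begin{definition}\label{dNodal}
A singular point of a hypersurface is a \emph{node} if a local equation has nondegenerate Hessian there. We write $\mu_n(d)$ for the largest number of nodes on a hypersurface of degree $d$ in $\P^n$ that has no other singularities.
\end{definition}

Finding $\mu_n(d)$ is a classical problem, surveyed in \cite{vS20}. It is solved for cubics of all dimensions, so quartics form the first open case. For them, Varchenko's spectral bound \cite{Var83} reads
\[
\mu_n(4)\le A_n:=\text{the coefficient of $t^{n}$ in }(1+t+t^2)^{N}.
\]
Equality holds for $n=3$ and $n=4$, by the Kummer surfaces with $16$ nodes and the Burkhardt quartic with $45$ nodes. In higher dimension, Goryunov \cite{Gor94} studied the quartics invariant under the reflection groups of types $A$ and $B$. Those of type $B$ give
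\[
\mu_n(4)\ge G_n:=\max_s\, 2^{s-1}\binom{N}{s},
\]
and $G_n/A_n$ tends to $\sqrt3/2$. For $n=7$ a quartic of type $A$ does better, with $938$ nodes against $G_7=896$. As far as we know, these have been the best lower bounds for $n\ge5$ since 1994; see also \cite{SLvS09}. This leaves the question whether Goryunov's quartics are optimal. We answer it in the negative for all $n\ge6$.

\begin{theorem}\label{tMain}
\leavevmode
\begin{enumerate}
\item[(a)] We have $\mu_n(4)>G_n$ for every $n\ge6$, and $\mu_7(4)>938$. In low dimensions the bounds are as follows.
\[
\begin{array}{l|ccccc}
n & 6&7&8&9&10\\ \hline
\text{previous lower bound} & 336&938&2688&7680&21120\\
\text{new lower bound} & 340&952&2718&7728&22218\\
\text{upper bound } A_n & 357&1016&2907&8350&24068
\end{array}
\]
\item[(b)] Put $\varepsilon_n=29/48$ if $n\equiv1 \pmod 3$, and $\varepsilon_n=5/48$ otherwise. Then, as $n\to\infty$,
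\[
\mu_n(4)\ \ge\ G_n\Bigl(1+\frac{\varepsilon_n}{n}+O(n^{-2})\Bigr).
\]
\end{enumerate}
\end{theorem}

The theorem falls short of determining $\mu_n(4)$. It leaves the range $120\le\mu_5(4)\le126$ unchanged. It also leaves the asymptotic ratio $\sqrt3/2$ unchanged, since the number of additional nodes is of order $3^n n^{-3/2}$. Proposition \ref{pLimit} shows that (b) is the most that our family of quartics can give.

Like Goryunov's quartics of type $B$, our examples are preimages of quadrics under the map that squares the coordinates. This way of producing nodes goes back to B.~Segre \cite{Seg52}. We keep the symmetry under sign changes but give up the full permutation symmetry. Counting nodes then becomes a Littlewood--Offord problem for Bernoulli variables with parameter $2/3$. For that problem it is known that weights of both signs can beat equal weights, see \cite{JK21}, \cite{Sin22}. We use no result of those papers, and prove the estimates we need in Appendix \ref{aCoefficients}.

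\section{Even quartics and principal minors}\label{sEven}

\begin{definition}\label{dEven}
Let $M=(m_{ik})$ be a nonzero symmetric $N\times N$ matrix. The \emph{even quartic} $X_M\subset\P^n$ is the zero locus of
\[
F_M=\sum_{i,k=1}^N m_{ik}\,x_i^2x_k^2 .
\]
For $S\subset\{1,\dots,N\}$, let $M_S$ be the submatrix with rows and columns in $S$. Put $\Delta_S=\det M_S$ and $\Delta_\emptyset=1$. We call $M$ \emph{separated} if $\Delta_S$ and $\Delta_{S\cup\{k\}}$ are never both zero for $k\notin S$.
\end{definition}

The link between minors and nodes is the classical fact that consecutive principal minors of a symmetric matrix define hypersurfaces in contact: on the zero locus of one, the other is a square up to a factor. We need the following pointwise form.

\begin{lemma}\label{lContact}
Suppose that $M_S$ has corank $1$. Let $u$ span its kernel, and extend $u$ by zeros to a vector in $\C^N$. Then there is a constant $\gamma\neq0$ with
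\[
\Delta_{S\setminus\{i\}}=\gamma\,u_i^2\quad(i\in S),\qquad
\Delta_{S\cup\{k\}}=-\gamma\,(Mu)_k^2\quad(k\notin S).
\]
\end{lemma}

\begin{proof}
The adjugate of $M_S$ is symmetric and nonzero, and its columns lie in the kernel of $M_S$. So $\adj M_S=\gamma\,uu^t$ with $\gamma\ne0$. The diagonal entries give the first formula. For the second, let $m=(m_{ik})_{i\in S}$. Expansion along the row and column with index $k$ gives
\[
\Delta_{S\cup\{k\}}=m_{kk}\Delta_S-m^t(\adj M_S)\,m=-\gamma\,(m^tu)^2,
\]
and $m^tu=(Mu)_k$.
\end{proof}

\begin{proposition}\label{pNodes}
If $M$ is separated, then every singular point of $X_M$ is a node, and the number of nodes is
\[
\sum_{S:\ \Delta_S=0}2^{|S|-1}.
\]
\end{proposition}

\begin{proof}
Let $x$ be a point with support $S=\{i: x_i\ne0\}$, and put $y=(x_1^2,\dots,x_N^2)^t$. We have
\[
\frac{\partial F_M}{\partial x_i}=4x_i\,(My)_i .
\]
Hence $x$ is singular on $X_M$ if and only if $(y_i)_{i\in S}$ lies in the kernel of $M_S$. In particular, this forces $\Delta_S=0$.

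Conversely, suppose $\Delta_S=0$. Then $S$ is nonempty, and $\Delta_{S\setminus\{i\}}\ne0$ for all $i\in S$ because $M$ is separated. So $M_S$ has corank $1$. By Lemma \ref{lContact}, a generator $u$ of its kernel has $u_i\neq0$ for all $i\in S$. The singular points with support $S$ are thus given by $x_i=\pm\sqrt{u_i}$. They form $2^{|S|-1}$ distinct points of $\P^n$.

At such a point the Hessian matrix of $F_M$ is
\[
4\diag(Mu)+8\diag(x)\,M\diag(x).
\]
It is block diagonal with respect to $S$ and its complement. The block belonging to $S$ is congruent to $8M_S$, so it has rank $|S|-1$. The other block is diagonal with entries $4(Mu)_k$, $k\notin S$. These are nonzero by Lemma \ref{lContact}, since $\Delta_{S\cup\{k\}}\ne0$. The Hessian therefore has rank $n$. By Euler's relation its kernel is spanned by $x$. It follows that the Hessian in an affine chart around $x$ is nondegenerate.
\end{proof}

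Next we exhibit separated matrices with many vanishing minors.

\begin{definition}\label{dWeighted}
Let $w=(w_1,\dots,w_N)^t$ have nonzero complex entries, and let $j$ be a nonzero complex number. The \emph{weighted quartic} $X_{w,j}\subset\P^n$ is defined by
\[
j\sum_{i=1}^N w_ix_i^4-\Bigl(\sum_{i=1}^N w_ix_i^2\Bigr)^2=0 .
\]
For a subset $S$ we write $w(S)=\sum_{i\in S}w_i$.
\end{definition}

\begin{proposition}\label{pWeighted}
Every singular point of $X_{w,j}$ is a node, and the number of nodes is
\[
\nu(w,j)=\sum_{S:\ w(S)=j}2^{|S|-1}.
\]
\end{proposition}

\begin{proof}
We have $X_{w,j}=X_M$ for $M=j\diag(w)-ww^t$. This is a rank one perturbation of a diagonal matrix, so
\[
\Delta_S=j^{|S|-1}\Bigl(\prod_{i\in S}w_i\Bigr)\bigl(j-w(S)\bigr).
\]
Thus $\Delta_S=0$ exactly when $w(S)=j$. Adding an index $k$ to $S$ changes $w(S)$ by $w_k\ne0$. Hence $M$ is separated, and Proposition \ref{pNodes} applies.
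\end{proof}

\begin{remark}\label{rGoryunov}
If $w(S)=j$, then $(1,\dots,1)^t$ spans the kernel of $M_S$. So the nodes are the points with coordinates in $\{0,1,-1\}$ and $\sum w_ix_i^2=j$. For $w=(1,\dots,1)^t$ we recover Goryunov's quartics with $2^{j-1}\binom Nj$ nodes.
\end{remark}

\begin{definition}\label{dSigned}
Let $a+b=N$, and let $j$ be a positive integer. We write $\nu(a,b,j)$ for $\nu(w,j)$ when $a$ of the weights are $1$ and the other $b$ are $-1$.
\end{definition}

By Proposition \ref{pWeighted}, $2\nu(a,b,j)$ is the coefficient of $t^j$ in $(1+2t)^a(1+2t^{-1})^b$. Explicitly,
\begin{equation}\label{fCount}
2\nu(a,b,j)=\sum_{r=0}^b2^r\binom br c_{j+r},\qquad c_s:=2^s\binom as .
\end{equation}

\begin{example}\label{eSmall}
Formula (\ref{fCount}) gives the following values.
\[
\begin{array}{c|c|l|r}
n&(a,b,j)&2\nu(a,b,j)&\nu(a,b,j)\\ \hline
6&(5,2,2)&40+4\cdot80+4\cdot80&340\\
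7&(7,1,4)&560+2\cdot672&952\\
8&(6,3,2)&60+6\cdot160+12\cdot240+8\cdot192&2718\\
9&(8,2,4)&1120+4\cdot1792+4\cdot1792&7728\\
10&(7,4,2)&84+8\cdot280+24\cdot560+32\cdot672+16\cdot448&22218
\end{array}
\]
The first row is the quartic fivefold
\[
2\,(x_1^4+\dots+x_5^4-x_6^4-x_7^4)=(x_1^2+\dots+x_5^2-x_6^2-x_7^2)^2 .
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{tMain}]
We begin with (a). The new lower bounds in the table, including $\mu_7(4)\geq 952$, are those of Example \ref{eSmall}.

Now let $N\ge7$ be arbitrary. Choose $b\in\{1,2,3\}$ with $N\equiv2b\pmod3$, and put
\[
a=N-b,\qquad j=\tfrac23(N-2b).
\]
Then $j$ is a positive integer. Proposition \ref{pWeighted} gives $\mu_n(4)\ge\nu(a,b,j)$, and Lemma \ref{lExact} gives $\nu(a,b,j)>G_n$.

For (b), put
\[
K_N=\frac{3^{N+1}}{4\sqrt{\pi N}} .
\]
Choose $a,b$ with $a+b=N$ and with $a-b$ equal to $3$ or $6$, according to the parity of $N$. Let $j=\frac23(a-b)$, which is $2$ or $4$. Lemma \ref{lAsymptotic} yields
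\begin{equation}\label{fOurs}
\nu(a,b,j)=K_N\Bigl(1-\frac3{16N}+O(N^{-2})\Bigr).
\end{equation}
On the other hand, $G_n=\nu(N,0,s)$ with $s=\lfloor(2N+2)/3\rfloor$, by Lemma \ref{lMode}. The difference $s-2N/3$ equals $0$, $1/3$, $2/3$ for $N\equiv0,1,2\pmod3$, respectively. Lemma \ref{lAsymptotic} now gives
\[
G_n=K_N\Bigl(1-\frac3{16N}-\frac{\varepsilon_n}{N}+O(N^{-2})\Bigr).
\]
Dividing (\ref{fOurs}) by this proves (b).
\end{proof}

Finally, no other choice of complex weights improves on (\ref{fOurs}).

\begin{proposition}\label{pLimit}
Every weighted quartic satisfies
\[
\nu(w,j)\le\frac1{4\pi}\int_{-\pi}^{\pi}|1+2e^{i\theta}|^N\,d\theta
=K_N\Bigl(1-\frac3{16N}+O(N^{-2})\Bigr).
\]
\end{proposition}

\begin{proof}
On the $\Q$-span of $w_1,\dots,w_N,j$, choose a $\Q$-linear form $\varphi$ that takes nonzero integer values at all these numbers. If $w(S)=j$, then $\sum_{k\in S}\varphi(w_k)=\varphi(j)$. Therefore
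\[
2\nu(w,j)\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-i\varphi(j)\theta}\prod_{k=1}^N\bigl(1+2e^{i\varphi(w_k)\theta}\bigr)\,d\theta .
\]
Apply H\"older's inequality with exponent $N$ for each factor. The integral of $|1+2e^{im\theta}|^N$ is the same for all nonzero integers $m$, so the inequality follows. The expansion of the integral is the case $r=x=0$ of formula (\ref{fLaplace}) below.
\end{proof}

\appendix

\section{The coefficients of $(1+2t)^a(1+2t^{-1})^b$}\label{aCoefficients}

Here we prove the three numerical statements used in Section \ref{sEven}.

\begin{lemma}\label{lMode}
The maximum defining $G_n$ is attained at $s=\lfloor(2N+2)/3\rfloor$. If $N\equiv2\pmod3$, it is also attained at $s-1$.
\end{lemma}

\begin{proof}
The ratio of the term with index $s$ to the preceding term is $2(N-s+1)/s$. It is at least $1$ exactly for $s\le(2N+2)/3$, and equal to $1$ for $s=(2N+2)/3$.
\end{proof}

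\begin{lemma}\label{lExact}
Let $b\in\{1,2,3\}$ and $a=N-b$, and suppose that $j=\frac23(a-b)$ is a positive integer. With $c_s$ as in \textup{(\ref{fCount})}, we have
\[
2\bigl(\nu(a,b,j)-G_n\bigr)=
\begin{cases}
\dfrac{c_j}{j+1}&\text{if } b=1,\\[3mm]
\dfrac{3\,c_j}{(j+1)(j+3)}&\text{if } b=2,\\[3mm]
\dfrac{15\,c_{j+1}}{(j+3)(j+6)}&\text{if } b=3.
\end{cases}
\]
In particular, $\nu(a,b,j)>G_n$.
\end{lemma}

\begin{proof}
We have $a=\frac32j+b$ and $N=\frac32j+2b$. Hence
\begin{equation}\label{fRatio}
\frac{c_{j+r}}{c_{j+r-1}}=\frac{j+2b+2-2r}{j+r}\qquad(1\le r\le b+1).
\end{equation}
We compute $2G_n$ as a coefficient of $(1+2t)^a(1+2t)^b$. By Lemma \ref{lMode} we may take the coefficient of $t^{j+1}$, $t^{j+3}$, $t^{j+4}$ for $b=1,2,3$, respectively.

For $b=1$ we get
\[
2\nu=c_j+2c_{j+1},\qquad 2G_n=c_{j+1}+2c_j .
\]
The difference is $c_{j+1}-c_j$, which equals $c_j/(j+1)$ by (\ref{fRatio}).

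For $b=2$ we get
\[
2\nu=c_j+4c_{j+1}+4c_{j+2},\qquad 2G_n=c_{j+3}+4c_{j+2}+4c_{j+1}.
\]
By (\ref{fRatio}) the difference is
\[
c_j-c_{j+3}=c_j\Bigl(1-\frac{j(j+4)}{(j+1)(j+3)}\Bigr)=\frac{3\,c_j}{(j+1)(j+3)} .
\]

For $b=3$ we get
\begin{align*}
2\nu&=c_j+6c_{j+1}+12c_{j+2}+8c_{j+3},\\
2G_n&=c_{j+4}+6c_{j+3}+12c_{j+2}+8c_{j+1}.
\end{align*}
The difference is $c_j-2c_{j+1}+2c_{j+3}-c_{j+4}$. By (\ref{fRatio}) it equals $c_{j+1}$ times
\[
\frac{j+1}{j+6}-2+\frac{2(j+4)}{j+3}-\frac{j}{j+3}
=\frac5{j+3}-\frac5{j+6}=\frac{15}{(j+3)(j+6)} .\qedhere
\]
\end{proof}

\begin{lemma}\label{lAsymptotic}
Put $r=a-b$ and $x=j-\frac23r$. If $x$ stays bounded as $N\to\infty$, then, uniformly in $r$,
\[
\nu(a,b,j)=K_N\Bigl(1-\frac3{16N}-\frac{5r^2}{48N^3}+\frac{3rx}{4N^2}-\frac{9x^2}{4N}+O(N^{-2})\Bigr).
\]
\end{lemma}

\begin{proof}
Define real analytic functions $p,q$ on $[-\pi,\pi]$, vanishing at $0$, by
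\[
\frac{1+2e^{i\theta}}3=\exp\Bigl(p(\theta)+\tfrac23i\theta+iq(\theta)\Bigr).
\]
The function $p$ is even and negative away from $0$, the function $q$ is odd, and
\[
p(\theta)=-\frac{\theta^2}9-\frac{\theta^4}{324}+O(\theta^6),\qquad
q(\theta)=\frac{\theta^3}{81}+O(\theta^5).
\]
Cauchy's formula gives $2\nu(a,b,j)=3^N I(r,x)$, where
\[
I(r,x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{Np(\theta)}\cos\bigl(rq(\theta)-x\theta\bigr)\,d\theta .
\]

We expand this integral for arbitrary real $r$ with $|r|\le N$ and bounded $x$. Since $p(\theta)\le-c\theta^2$ for some $c>0$, the range $|\theta|\ge N^{-2/5}$ contributes less than any power of $N$. On the remaining range, the integrand is
\[
e^{-N\theta^2/9}\Bigl(1-\frac{N\theta^4}{324}-\frac12\Bigl(\frac{r\theta^3}{81}-x\theta\Bigr)^2+R\Bigr),
\]
where $|R|$ is at most $N^{-2}$ times a fixed polynomial in $\sqrt N|\theta|$. The Gaussian weight has variance $v=9/(2N)$. Its normalized moments of orders $2,4,6$ are $v$, $3v^2$, $15v^3$. Hence
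\[
I(r,x)=\sqrt{\frac v{2\pi}}\Bigl(1-\frac{Nv^2}{108}-\frac{15r^2v^3}{2\cdot81^2}+\frac{rxv^2}{27}-\frac{x^2v}2+O(N^{-2})\Bigr).
\]
Substituting the value of $v$, we obtain
\begin{equation}\label{fLaplace}
I(r,x)=\frac3{2\sqrt{\pi N}}\Bigl(1-\frac3{16N}-\frac{5r^2}{48N^3}+\frac{3rx}{4N^2}-\frac{9x^2}{4N}+O(N^{-2})\Bigr).
\end{equation}
Multiplication by $3^N/2$ proves the lemma.
\end{proof}

\end{document}
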